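\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb C)}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{Branched projective structures with generic holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed surface of genus $g\geq2$. We prove that, for almost every representation $\rho:\pi_1(S)\to\PSL$, two branched projective structures with holonomy $\rho$ and the same total branching order are related by a movement of branch points after five bubblings. This number depends neither on the genus nor on the branching order. We also prove, with no added bubble, that a structure with faithful non-elementary holonomy can be moved to an iterated bubbling of a structure with at most one branch point. Both results come from a maximum principle on subvarieties of Teichm\"uller space.
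\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented marked surface of genus $g\geq2$. A branched projective structure (BPS) on $S$ is given by a holonomy representation $\rho:\pi_1(S)\to\PSL$ and a $\rho$-equivariant developing map $D:\widetilde S\to\CP$ which is locally an orientation preserving finite branched covering. When $\rho$ is non-elementary, the structures with holonomy $\rho$ and total branching order $k$ form a complex manifold $\M_{k,\rho}$ of dimension $k$.

Gallo, Kapovich and Marden \cite{GKM} proved that $\M_{0,\rho}$ or $\M_{1,\rho}$ is non-empty, according to whether or not $\rho$ lifts to $\mathrm{SL}(2,\mathbb C)$. Finer existence theorems can be found in \cite{LF}, and for branched hyperbolic metrics in \cite{DT,Lin}. Less is known about how the structures with a given holonomy are related. In the unbranched case they are related by grafting, if $\rho$ is quasi-Fuchsian (Goldman \cite{Go}) or more generally purely loxodromic (Baba \cite{Ba1}). In the branched case, Calsamiglia, Deroin and Francaviglia \cite{CDF} proved that $\M_{k,\rho}$ is connected when $\rho$ is quasi-Fuchsian and $k>0$; see also \cite{Ru}. They raised the problem of finding the components for other representations. Their proof uses the hyperbolic metric on the domain of discontinuity, which has no counterpart when the holonomy is dense.

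We call $\rho$ \emph{generic} if $\tr^2\rho(\gamma)\notin[0,+\infty)$ for every $\gamma\neq1$. Almost every representation, liftable or not, is generic.

\begin{theorem}[Main result]\label{t:main}
Let $\rho$ be generic and $k\geq0$. Any two structures in $\M_{k,\rho}$ become connected by moving branch points after five bubblings on each of them. In other words, the five-fold bubblings of all the structures of $\M_{k,\rho}$ lie in a single connected component of $\M_{k+10,\rho}$.
\end{theorem}

The surgeries involved preserve the holonomy. A \emph{bubbling} inserts a slit Riemann sphere along an arc with embedded developed image, and raises $k$ by two. A \emph{grafting} inserts an annulus along a suitable closed curve. One \emph{moves a branch point} by cutting along two twin paths, that is, two paths issued from it with the same developed image, and regluing crosswise.

\begin{cor}\label{c:main}
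Let $\rho$ be generic, and fix a structure $\sigma_0$ with holonomy $\rho$ and total branching order $0$ or $1$. Every BPS with holonomy $\rho$, once bubbled five times, is obtained from $\sigma_0$ by bubblings and moving branch points.
\end{cor}

Problem 12.1.2 of \cite{GKM} asks whether structures with the same holonomy are related by elementary surgeries. In the form adopted in \cite{CDF}, where the surgeries are bubbling, debubbling and moving branch points, the corollary solves it for generic holonomy. Moreover, the branching order never has to exceed that of the given structures by more than ten.

The first step of the proof needs neither genericity nor extra bubbles. It extends the degeneration dichotomy of \cite[\S8]{CDF} to representations which preserve no metric.

\begin{theorem}\label{t:merge}
Let $\rho$ be faithful and non-elementary. Every connected component of $\M_{k,\rho}$ contains a structure obtained by finitely many bubblings (possibly none) from a structure with at most one branch point, of arbitrary order.
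\end{theorem}

\subsection{Additional remarks and open problems}

The substance of Theorem~\ref{t:main} is the uniform bound. The Riemann--Roch theorem gives the same conclusion with a number of bubblings proportional to $g$ (Lemma~\ref{l:small}), because for large $k$ the structures on each fixed Riemann surface already form a connected family. That argument says nothing when $k+10<3g-3$, since $\M_{k+10,\rho}$ then projects to a subset of positive codimension in Teichm\"uller space.

We do not prove that $\M_{k,\rho}$ itself is connected for generic $\rho$ and $k>0$. We expect it to be, but our method needs bubbles. Four of them are used once, to create a long graftable curve, and the fifth serves only to graft. For special holonomy $\M_{k,\rho}$ can be disconnected \cite[\S1]{CDF}. We do not know whether a uniform bound holds for all non-elementary representations. Faithfulness cannot be dropped from Theorem~\ref{t:merge}, as branched double covers of a hyperbolic surface show.

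\subsection{Structure of the paper}

As in \cite{GKM}, the aim is to reach a decomposition into pairs of pants. As in \cite{Ba1}, we make room by grafting many times. Section~\ref{s:prelim} collects the surgeries. In Section~\ref{s:ends} we cut structures along graftable curves, and show that those which can be cut into pairs of pants are all related. The difficulty is to reach such a structure from an arbitrary one, since there is no a priori control on long twin paths.

We replace this control by a maximum principle (Section~\ref{s:max}), which expresses the positivity of the cotangent line at a marked point. We use it twice. In Section~\ref{s:merge} it shows that no projective disc survives all the movements of the branch points outside it, which gives Theorem~\ref{t:merge}. With a single branch point, four bubbles then produce a long graftable curve (Section~\ref{s:long}). In Section~\ref{s:energy} we observe that loxodromic monodromy at a puncture gives the cotangent line a metric of the opposite curvature, through the energy of equivariant maps. The second use of the maximum principle then forces the Schwarzian derivative to become large, and this gives a new graftable curve (Section~\ref{s:cut}). Section~\ref{s:proof} concludes by induction.

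\section{Definitions and preliminaries}\label{s:prelim}

\subsection{Generic representations}

If $\rho$ is generic, it is faithful, and each $\rho(\gamma)\neq1$ is loxodromic with non-real multiplier, so it preserves no round disc. Non-commuting elements have no common fixed point, since their commutator would have trace $2$.

The representation variety has two irreducible components, and faithful representations are dense in both \cite{DK}. To see that generic representations have full measure, it suffices to check that $\tr^2\rho(\gamma)$ is non-constant on each component when $\gamma\ne1$. Suppose it is constant. Evaluating at a representation with values in $(\mathbb Z/2)^2$ gives $\tr^2\rho(\gamma^2)\equiv4$. Then $\gamma^2$ is killed by the representations with values in $\mathrm{SO}(3)$, which are Zariski dense in the component. This contradicts \cite{DK}.

From now on $\rho$ is generic, except in Section~\ref{s:merge}.

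\subsection{Surgeries}

A simple closed curve is \textbf{graftable} if it avoids the branch points, has loxodromic holonomy, and $D$ is injective on each of its lifts. We use the following facts from \cite{CDF}, valid for non-elementary holonomy.

\begin{itemize}
\item[(F1)] Charts of $\M_{k,\rho}$ are obtained by changing the developing map inside arbitrarily small discs around the branch points. Holomorphic families of structures give holomorphic maps to $\M_{k,\rho}$ \cite[\S12]{CDF}. Two structures are in the same component if and only if they are connected by moving branch points. We then write $\sigma\sim\sigma'$.
\item[(F2)] The component of a bubbling $B\sigma$ of $\sigma$ depends only on the component of $\sigma$ \cite[Corollaries 2.10 and 2.11]{CDF}. We write $\sigma\approx\sigma'$ if $B\sigma\sim B\sigma'$.
\item[(F3)] If $\sigma'$ is the grafting of $\sigma$ along a graftable curve, then $\sigma'\approx\sigma$ \cite[Theorem 5.1]{CDF}.
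\item[(F4)] If two twin paths of $\sigma$ form a simple null-homotopic closed curve, then the component of $\sigma$ contains a bubbling.
\end{itemize}

Fact (F4) is case (1) in the proof of \cite[Proposition 8.1]{CDF}. After splitting the endpoints, the disc bounded by the twins closes up to a branched covering of the sphere, and one uses the connectedness of Hurwitz spaces. In (F2) the arc may end at branch points, or be a loop, provided its developed image is an embedded arc. Indeed, such a bubbling is reached from a bubbling along a subarc by moving its two ends.

\begin{lemma}\label{l:clear}
Let $c$ be a simple curve through a branch point $p$, whose developed image is smooth and regular at $p$. A small movement of branch points makes this point of $c$ regular, without changing the developed image of $c$. Moreover (F3) remains true for curves passing through branch points in this way.
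\end{lemma}

\begin{proof}
The angle on each side of $c$ has the form $\pi+2\pi j$. If $j>0$, take two short twins on that side which enclose an angle $2\pi j$, and move along them. The angle on that side becomes $\pi$. This movement commutes with grafting along $c$.
\end{proof}

\subsection{Periods}

Given an oriented essential simple closed curve $\gamma$, we use a coordinate $\zeta$ on $\CP$ in which $0$ and $\infty$ are the repelling and attracting fixed points of $\rho(\gamma)$. If $\gamma$ is graftable, $D$ omits these points along its lift. The function $w=\log D$ then increases by a number $\tau$ along $\gamma$, which we call the \textbf{period}. It does not depend on the orientation, and $\re\tau>0$ is the translation length of $\rho(\gamma)$. A sequence of periods is \textbf{long} if
\[
\re\tau_\nu\to+\infty\qquad\text{and}\qquad\arg\tau_\nu\to0.
\]
We write $\{f,s\}$ for the Schwarzian derivative. The next lemma is a standard estimate of WKB type.

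\begin{lemma}\label{l:riccati}
Let $c:\mathbb R/T\mathbb Z\to S$ be a smooth regular simple closed curve avoiding the branch points. If $|2\{D\circ c,s\}+1|\leq\eta\leq1/4$ for all $s$, then $c$ is graftable, and its period satisfies $|\tau-T|\leq\eta T$.
\end{lemma}

\begin{proof}
The map $D\circ c$ is a quotient of two solutions of $u''=Pu$, where $P$ is $T$-periodic and $|P-1/4|\leq\eta/4$. For the Riccati equation $y'=P-y^2$, the disc $|y-1/2|\leq\eta/2$ is forward invariant and the disc $|y+1/2|\leq\eta/2$ is backward invariant. By Brouwer's theorem they contain $T$-periodic solutions $y_+$ and $y_-$. Up to a M\"obius map, $D\circ c=e^w$ with $w'=y_+-y_-$. Since $|w'-1|\leq\eta$, the modulus of $e^w$ is increasing, and both claims follow.
\end{proof}

\section{Structures with cylindrical ends}\label{s:ends}

\subsection{Deformation spaces}

A \textbf{piece} is a component $\Sigma$ of the complement of a finite family of disjoint essential simple closed curves in $S$. Parallel curves are allowed, and so is $\Sigma=S$. Let $h$ be its genus and $n$ the number of its ends.

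\begin{definition}
A \textbf{structure on $\Sigma$} consists of a marked compact Riemann surface $X$ with punctures $x_1,\dots,x_n$ and a non-constant equivariant holomorphic map $D$ from the universal cover of the punctured surface to $\CP$. We require that near $x_i$, in a suitable local coordinate $z$ and in the coordinate $\zeta$ of the corresponding curve,
\[
D=z^{\theta_i},\qquad \theta_i=\pm\tau_i/2\pi i,\qquad \re\tau_i>0 .
\]
The sign is $+$ when the curve turns counterclockwise around $x_i$. The numbers $\tau=(\tau_i)$ are the periods of the structure.
\end{definition}

Thus $w=\log D$ identifies each end with a half of the flat cylinder $\mathbb C/\tau_i\mathbb Z$. The holonomy determines $\tau_i$ modulo $2\pi i$. Let $\M_m(\Sigma,\tau)$ be the set of structures with periods $\tau$ and total branching order $m$.

Assume that $\Sigma$ is not an annulus. Extend the flat $\CP$-bundle over each $x_i$ using the fibre coordinate $\zeta/z^{\theta_i}$. This gives a ruled surface $P_X\to X$, depending holomorphically on $X$ in the Teichm\"uller space $\T(\Sigma)$. It has two special points, $0$ and $\infty$, over each puncture. Structures on $X$ are the sections which avoid the special points.

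No section is flat, since $\rho(\pi_1\Sigma)$ has no fixed point. The covariant derivative of a section with normal bundle $\mathcal N$ is therefore a non-zero section of $K_X(\sum x_i)\otimes \mathcal N$. It vanishes at the branch points, and at the punctures where a special point is met. So every section has self-intersection
\begin{equation}\label{e:lower}
d\geq-(2h-2+n),
\end{equation}
a section realizing equality is a structure, and for structures
\begin{equation}\label{e:count}
m=d+2h-2+n .
\end{equation}
Let $\mathcal H$ be the reduced relative Douady space of effective divisors on the surfaces $P_X$, in the numerical class of a section of self-intersection $d$. It is proper over $\T(\Sigma)$, as the family is locally projective. The space $\M_m(\Sigma,\tau)$ is the complement in $\mathcal H$ of a closed analytic subset, formed by the divisors which are reducible or meet a special point. For $\Sigma=S$ we recover $\M_{m,\rho}$, by (F1).

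\begin{lemma}\label{l:schiffer}
If $m\geq1$ and $\dim\T(\Sigma)>0$, every component of $\M_m(\Sigma,\tau)$ contains a holomorphic disc whose projection to $\T(\Sigma)$ is not constant.
\end{lemma}

\begin{proof}
Split off a simple branch point $p$ and move it. This is a Schiffer variation: its derivative pairs with integrable quadratic differentials by a non-zero multiple of evaluation at $p$. By Riemann--Roch, one of these differentials does not vanish at $p$.
\end{proof}

\begin{lemma}\label{l:small}
The periods determine the parity of $m$. If $m>8h-8+2n$, then $\M_m(\Sigma,\tau)$ is connected or empty. If $\Sigma$ is a pair of pants, it is connected and non-empty for every $m\geq0$ of the right parity.
\end{lemma}

\begin{proof}
Write $P_X=\mathbb P(V)$. The points of $\mathcal H$ over $X$ are the pairs consisting of a line bundle $\mathcal L$ with $\deg V-2\deg\mathcal L=d$ and a point of $\mathbb PH^0(V\otimes\mathcal L^{-1})$. This gives the parity.

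If $H^1(V\otimes\mathcal L^{-1})\neq0$, there is a non-zero map $V\to\mathcal L\otimes K_X$. Its kernel defines a section of self-intersection at most $4h-4-d$. By \eqref{e:lower} and \eqref{e:count}, this forces $m\leq8h-8+2n$. For larger $m$, the space $\mathcal H$ is thus a projective bundle over the relative Picard variety. It is a connected manifold, and so is the complement of a proper analytic subset.

For a pair of pants, \eqref{e:lower} gives $V\otimes\mathcal L^{-1}=\mathcal O(a)\oplus\mathcal O(b)$ with $|a-b|\leq1$ and $a+b=m-1$. If $m\geq1$, this bundle is globally generated and its general section defines a structure. If $m=0$, its section realizes equality in \eqref{e:lower}.
\end{proof}

\subsection{Gluing}

A \textbf{decomposed structure} is a family of disjoint essential simple closed curves, with a structure on each piece, such that the periods on the two sides of each curve agree.

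Consider one of the curves, with period $\tau$. The ends on its left and on its right are
\[
\{\im(w/\tau)<-C\}/\tau\mathbb Z\qquad\text{and}\qquad\{\im(w'/\tau)>C\}/\tau\mathbb Z .
\]
As $\im(2\pi i/\tau)>0$, they overlap under the identification $w'=w+2\pi iN$ for every large integer $N$. We \textbf{glue} by identifying the overlaps and discarding what lies beyond. Since $e^{w'}=e^w$, the developing maps fit together equivariantly. Replacing $N$ by $N+1$ is a grafting along a closed geodesic of the cylinder.

Conversely, we can \textbf{cut} a piece along a graftable curve. The map $w$ embeds this curve in $\mathbb C/\tau\mathbb Z$, and we complete each side with the appropriate half of that cylinder. Gluing back gives iterated graftings of the original structure.

\begin{lemma}\label{l:class}
The BPS obtained by gluing a decomposed structure along all its curves belong to a single $\approx$-class. This class does not change if we glue along some of the curves, cut along a graftable curve, or deform the structure on a piece within its component of $\M_m(\Sigma,\tau)$.
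\end{lemma}

\begin{proof}
All but the last claim follow from (F3). In a holomorphic family the coordinates $w$ vary holomorphically, and locally the same $N$ can be used. So the glued structures form a holomorphic family, and (F1) applies.
\end{proof}

\begin{lemma}[Pushing]\label{l:push}
Suppose that a piece $\Pi$ of a decomposed structure is a pair of pants containing a branch point, and choose an end of $\Pi$, with period $\tau$. Without changing the $\approx$-class, one unit of branching can be transferred across this end. The period becomes $\tau'=\tau\pm2\pi i$, with the sign of our choice, and the other periods are unchanged.
\end{lemma}

\begin{proof}
The maps $D=z^\theta(z-1)^{\pm1}$ define structures on the annulus $\mathbb C^*$ with exactly one simple branch point. Choose such a structure $A$ with periods $\tau'$ and $\tau$. Gluing $A$ to a pair of pants changes the period $\tau'$ into $\tau$ and adds one to the order.

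Let $m$ be the order of $\Pi$. By Lemma~\ref{l:small} there is a structure $\Pi'$ with period $\tau'$ and order $m-1$, and $\Pi$ can be deformed to the gluing of $\Pi'$ and $A$. Now glue $A$ to the other side instead, and apply Lemma~\ref{l:class}.
\end{proof}

\subsection{Decompositions into pairs of pants}

\begin{prop}\label{p:pants}
Let $k\geq3$. All decomposed structures of total order $k$ whose pieces are pairs of pants define the same $\approx$-class.
\end{prop}

\begin{proof}
Take two of them with the same curves. By pushing, gather all the branching in the same pair of pants. The differences of periods, divided by $2\pi i$, are integers attached to the edges of the dual graph. Changing one period of a pair of pants by $2\pi i$ changes the parity of its order, so these integers form a cycle modulo $2$. Push a branch point along a closed walk representing this cycle. All the integers become even. Crossing an edge back and forth changes its integer by $0$ or $\pm2$, as we please, so we can make them all vanish. Lemmas~\ref{l:small} and~\ref{l:class} now show that the two classes agree.

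Any two pants decompositions are related by elementary moves \cite{HT}. Such a move replaces one curve by another inside a four-holed sphere or a one-holed torus $\Sigma$. Gather the branching in $\Sigma$ and glue along the old curve, to get a point of $\M_k(\Sigma,\tau)$. This space is connected, since $k\geq3$.

Choose a period for the new curve, and structures of order $0$ or $1$ on the new pairs of pants in $\Sigma$. They glue to a structure on $\Sigma$ with periods $\tau$, so their total order has the parity of $k$. Raising one order by an even number, we obtain another point of $\M_k(\Sigma,\tau)$. Hence the two decompositions define the same class.
\end{proof}

\section{A maximum principle}\label{s:max}

Let $\T=\T_{h,n}$ be a Teichm\"uller space of positive dimension, with $n\geq1$. We say that a sequence $X_\nu$ \textbf{converges stably} if its image converges in the Deligne--Mumford compactification $\overline M_{h,n}$. Then $X_\nu$ is obtained from nodal curves converging to the limit by replacing each node with a neck $zz'=t_{j,\nu}$. Its \textbf{depth} is
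\[
L_\nu=\sum_j\log\frac1{|t_{j,\nu}|}.
\]
It is zero if the limit is smooth, and tends to infinity otherwise.

\begin{lemma}\label{l:phi}
There are $\varepsilon=\varepsilon(h,n)>0$ and, for each $i$, a smooth plurisubharmonic function $\phi_i$ on the bundle over $\T$ of non-zero tangent vectors at $x_i$, invariant under the mapping class group, with the following properties.
\begin{enumerate}
\item $\phi_i(\lambda v)=\phi_i(v)+\log|\lambda|$.
\item If $X_\nu$ converges stably and $v_\nu$ converges to a non-zero vector at $x_i$ on the limit curve, then $\phi_i(v_\nu)\leq-\varepsilon L_\nu+O(1)$.
\item Each $X_0\in\T$ is the centre of a closed coordinate ball carrying a continuous function $\chi\geq0$, zero only at $X_0$, such that $\phi_i-\chi$ is plurisubharmonic over this ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be the cotangent line at $x_i$, a $\mathbb Q$-line bundle on $\overline M_{h,n}$. By Keel \cite[Theorem 0.4]{Ke}, it is nef and big, and every subvariety on which it is not big lies in the boundary. (For $(h,n)=(1,1)$ it is ample.) By Nakamaye's theorem \cite{Na,Bi}, the union of these subvarieties is the augmented base locus of $\psi$. So we can write
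\[
N\psi=H+\delta+M,
\]
where $H$ is very ample, $\delta$ is an effective Cartier divisor whose support is the boundary, and $M$ is generated by its sections off the boundary.

Let $s_\alpha$ be the products of the section defining $\delta$ with the elements of a basis of $H^0(H)$ and of a basis of $H^0(M)$. Put
\[
\phi_i(v)=\frac1{2N}\log\sum_\alpha|s_\alpha(v^{\otimes N})|^2 .
\]
Property (1) is clear. A local equation of $\delta$ is divisible by $\prod t_j$, which gives (2) with $\varepsilon=1/N$. For (3), take $\chi=\frac1{2N}\log(1+|F|^2)$, where $F$ is the map defined by $H$, read in a unitary affine chart centred at the image of $X_0$. This is the contribution of $H$ to $\phi_i$, and $X_0$ is an isolated zero of $F$.
\end{proof}

\begin{prop}\label{p:max}
Let $Z$ be an irreducible complex space and $\pi:Z\to\T$ a proper non-constant holomorphic map. Let $A\subset Z$ be the complement of a proper analytic subset containing the singular locus. Let $u:A\to\mathbb R$ and $c>0$ be such that $u-c\,\phi_1(v)$ is plurisubharmonic for every local holomorphic choice $v$ of a non-zero tangent vector at $x_1$.

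Then there is a sequence $a_\nu\in A$ such that $\pi(a_\nu)$ converges stably and
\[
u(a_\nu)+\eta L_\nu\to+\infty\qquad\text{for every }\eta>0 .
\]
\end{prop}

\begin{proof}
Take a sequence with $u(a_\nu)\to U=\sup u$, such that $\pi(a_\nu)$ converges stably. We are done if $U=+\infty$ or if the limit has a node. Suppose that neither holds.

Composing $\pi$ with mapping classes, we get proper maps $\pi_\nu$ with $\pi_\nu(a_\nu)\to X_0\in\T$. Take the ball $\mathbb B$ and the function $\chi$ of Lemma~\ref{l:phi}(3). The function $u-c\chi\circ\pi_\nu$ is plurisubharmonic and bounded above, so it extends to the normalization of $Z$ over $\mathbb B$. Over a neighbourhood of $\partial\mathbb B$ it is at most $U-\delta_0$, with $\delta_0>0$ independent of $\nu$.

The set $\pi_\nu^{-1}(\mathbb B)$ is compact. The space $Z$ is not, as $\T$ is a bounded domain. So every component over the open ball reaches the boundary, and the maximum principle gives
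\[
u(a_\nu)-c\chi(\pi_\nu(a_\nu))\leq U-\delta_0 .
\]
This is absurd for large $\nu$.
\end{proof}

\section{Merging branch points}\label{s:merge}

In this section $\rho$ is faithful and non-elementary, and we prove Theorem~\ref{t:merge}. By (F2) and induction on $k$, it suffices to treat a component which contains no bubbling, with $k\geq2$. Choose in it a structure $\sigma$ and a branch point whose order $m$ is as large as possible. We assume $m<k$ and look for a contradiction.

Lift this point to $x\in\widetilde S$. Normalize $\zeta$ so that $D(x)=0$ and there is an embedding $\iota$ of the closed unit disc in $S$, avoiding the other branch points, with
\begin{equation}\label{e:disc}
\widetilde\iota(0)=x,\qquad D\circ\widetilde\iota(z)=z^{m+1}.
\end{equation}
We may assume that no element $\rho(\gamma)\neq1$ has a fixed point on the circle $|\zeta|=1$.

Consider the pairs formed by a structure of $\M_{k,\rho}$ and a point of $\widetilde S$ of order exactly $m$ at which $D$ vanishes. Let $A$ be the component of $(\sigma,x)$ in this set. By (F1) it is a manifold of dimension $k-m$, whose charts modify the structure only near the other branch points. Let $A_0\subset A$ be the open set where an embedding $\iota$ as above exists.

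\begin{lemma}\label{l:hit}
$A_0\neq A$.
\end{lemma}

\begin{proof}
View $\T_{g,1}$ as the space of pairs $(X,x)$ with $x\in\widetilde X$. In $\mathcal H\times_{\T_g}\T_{g,1}$, it is a closed analytic condition that the divisor meet the leaf $\zeta=0$ over $x$ with multiplicity at least $j$. Hence the closure $Z$ of $A$ is an irreducible analytic set, proper over $\T_{g,1}$, and $Z\setminus A$ is analytic. The projection is non-constant by the proof of Lemma~\ref{l:schiffer}, since $m<k$.

Suppose that $A_0=A$. The vector $v=\iota_*(\partial/\partial z)$ at $x$ varies holomorphically, and is defined up to a root of unity. So Proposition~\ref{p:max} applies to $u=\phi_1(v)$. By the Schwarz lemma, $v$ has length at most $2$ in the hyperbolic metric of the closed surface. Along a stably convergent sequence, vectors with a non-zero limit have hyperbolic length at least a constant times $(1+L_\nu)^{-1}$; the extreme case is $z\,\partial/\partial z$ in the middle of a neck. Therefore
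\[
u\leq\log(1+L_\nu)-\varepsilon L_\nu+O(1)
\]
along every such sequence, which contradicts the proposition.
\end{proof}

Take a path $(a_t)_{t\in[0,1]}$ in $A$ with $a_t\in A_0$ for $t<1$ and $a_1\notin A_0$. Let $\iota_t$ be the embeddings, chosen continuously for $t<1$. For $t$ near $1$, the structure $a_t$ differs from $a_1$ only inside small disjoint discs $U_j$ around the other branch points. By \eqref{e:disc}, the point $\widetilde\iota_t(z)$ does not depend on $t$ whenever it lies outside the lifts of the $U_j$.

The images of the $\widetilde\iota_t$ thus stay in a compact set, on which the developing maps converge uniformly to a finite map. Using \eqref{e:disc} again, the $\iota_t$ are equicontinuous. A limit $\iota_1$ is continuous on the closed disc and satisfies \eqref{e:disc}. It is injective on the open disc by Hurwitz's theorem, so the open disc contains no other branch point.

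If the closed disc also avoided the other branch points, we could shrink the $U_j$ so that $\iota_t=\iota_1$ for $t$ near $1$. Then $a_1$ would belong to $A_0$. Hence $\iota_1(z_0)$ is another branch point for some $|z_0|=1$. Consider the $m+1$ radii ending at the solutions of $z^{m+1}=z_0^{m+1}$. Their images are twin paths, disjoint except at the centre and possibly at their endpoints.

If the endpoints are distinct, cut along the radii and glue together the two sides of each sector. This is a movement of branch points. It identifies the endpoints to a point of angle at least $2\pi(m+2)$, contradicting the maximality of $m$.

If two endpoints coincide, their lifts differ by an element whose holonomy fixes $z_0^{m+1}$. This element is trivial, by faithfulness and the choice of the unit circle. The two radii then form a simple null-homotopic curve, and (F4) gives a bubbling. This second contradiction proves Theorem~\ref{t:merge}.\qed

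\section{Finding long graftable curves}\label{s:long}

\begin{prop}\label{p:long}
For every BPS $\sigma$ with generic holonomy there are structures $\sigma_\nu\approx B^4\sigma$ containing graftable curves whose periods form a long sequence.
\end{prop}

A \textbf{circular arc} is a simple path, with no branch point in its interior, which develops injectively onto an arc of a round circle. If its endpoints coincide in $S$, we call it a \textbf{circular loop}. The holonomy of such a loop is not trivial.

\begin{lemma}\label{l:loops}
Let $\sigma$ have no branch point outside $\{p\}$. Then either $\sigma$ contains graftable curves with a long sequence of periods, or there are two circular loops which meet only at their base point $p$ and cross there.
\end{lemma}

\begin{proof}
We use the Thurston decomposition of the universal cover $U$ of $S\setminus\{p\}$; see \cite{KP} and \cite[\S4]{Ba2}. The core of a maximal round disc $\Delta\subset U$ is the hyperbolic convex hull of its ideal boundary points. The cores partition $U$, and the disc whose core contains a given point varies continuously with that point. The geodesics in the frontiers of the cores form an invariant lamination, whose leaves develop into circles. No $\rho(\gamma)\neq1$ preserves a round disc, so the cores embed in $S\setminus\{p\}$ and no leaf is closed.

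Normalize so that $D(p)=\infty$ and a lift $W$ of a punctured neighbourhood of $p$ is the universal cover of $\{1<|\zeta|<\infty\}$. Suppose that a leaf of $\Delta$ meets $W'=W\cap\{|D|>2\}$. The connected set $D(\Delta)\cap\{1<|\zeta|<\infty\}$ lifts to $W$. So $D(\Delta)$ is a Euclidean disc or a half-plane, and its ideal points lie in $\{|\zeta|\leq1\}\cup\{\infty\}$. A geodesic of $D(\Delta)$ with both ends in $\{|\zeta|\leq1\}$ stays in $\{|\zeta|\leq\sqrt2\}$. Thus every leaf meeting $W'$ develops onto a Euclidean ray, and runs straight to $p$.

\emph{Suppose that some half-leaf does not converge to $p$.} It eventually stays in a compact subset of $S\setminus\{p\}$, so it crosses infinitely often a short transversal $J$ through one of its accumulation points. Take three consecutive crossings. If two consecutive ones have the same direction, close up the segment between them in a flow box around $J$. Otherwise one segment returns to $J$ on the right and the other on the left, and we join their four ends across the flow box, preserving their order.

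In both cases we get a simple closed curve $c$. Its length tends to infinity as $J$ shrinks, because no leaf is closed. A leaf parametrized by hyperbolic arclength in its maximal disc has Schwarzian $-1/2$, and nearby leaves are close with all their derivatives. So $\{D\circ c,s\}=-1/2+o(1)$, and Lemma~\ref{l:riccati} gives the first alternative.

\emph{Suppose that all leaves have both ends at $p$.} In each core, join one endpoint of a leaf by geodesics to all the other endpoints of leaves of that core. Doing this equivariantly, we obtain circular loops at $p$ with disjoint interiors. Let $G$ be the graph formed by their lifts to $\widetilde S$.

Each point of $U$ determines a component of $G$, the one containing the endpoints of the leaves of its core. This assignment is locally constant: a leaf close to a given one enters the same region $W'$, and so shares an endpoint with it. Hence $G$ is connected, and the loops generate $\pi_1(S,p)$. Two of them have non-zero algebraic intersection, so they cross at $p$.
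\end{proof}

\begin{lemma}\label{l:spiral}
After a bubbling along a circular loop, the bubble contains a homotopic simple loop, with the same base point, whose lift develops onto a logarithmic spiral $s\mapsto e^{s\tau}$. Here $\tau$ is the period of the loop, and $0<|\im\tau|<2\pi$.
\end{lemma}

\begin{proof}
We may assume that the developed arc goes from $1$ to $e^\tau$, and that the holonomy is $\zeta\mapsto e^\tau\zeta$, with $\re\tau>0$ and $0<\im\tau<2\pi$. In the coordinate $\xi=(\zeta-1)/(e^\tau-\zeta)$, the bubble is the sphere slit along a ray from $0$ to $\infty$. Put $z=\tau/2=x+iy$. The arc $e^{s\tau}$, $0<s<1$, becomes
\[
\xi(s)=e^{-z}\,\frac{\sinh sz}{\sinh(1-s)z}.
\]
Let $f(s)=\arg(z^{-1}\sinh sz)$, with $f(0^+)=0$. It is increasing, because $f'(s)$ has the sign of $y\sinh2sx-x\sin2sy>0$. Moreover
\[
f(s)=sy+\arg\int_0^se^{-2zt}\,dt,
\]
and the integral has negative imaginary part, so $f(1)<y$. It follows that $\arg\xi(s)=-y+f(s)-f(1-s)$ lies in $(-2y,0)$.

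The same computation for $\tau-2\pi i$ gives an arc in the sector $0<\arg\xi<2\pi-2y$. These two open sectors are disjoint, so the slit misses one of the two arcs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:long}]
Bubbles can be placed away from a given curve. So by Theorem~\ref{t:merge} and Lemma~\ref{l:loops}, we may assume that $\sigma$ has no branch point outside $\{p\}$, and that two circular loops $a,b$ cross at $p$.

\emph{First bubble.} Apply Lemma~\ref{l:spiral} to $a$. Let $\tau$ be the period of the new loop and $\alpha$ its holonomy. Graft $N$ times along it; this does not change the $\approx$-class, by Lemma~\ref{l:clear}. We have inserted the flat cylinder between the lines $\mathbb R\tau$ and $\mathbb R\tau+2\pi iN$. The point $p$ splits into two points $p',p''$, at $w=0$ and $w=2\pi iN$. The arc $b$ joins them outside the cylinder.

As $\im\tau\neq0$, there are integers $N\to+\infty$ and $j$, with $|j|\to\infty$, such that $\omega=j\tau+2\pi iN$ satisfies $\im\omega\to0$. The path
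\[
s\mapsto\log\big(1+s(e^\omega-1)\big),\qquad s\in[0,1],
\]
goes from $0$ to $\omega$, and its tangent tends uniformly to the real direction. It is therefore transverse to the direction of $\tau$, and defines a circular arc $b'$ from $p'$ to $p''$ inside the cylinder.

The simple loop $b'\cup b$ has holonomy $\alpha^j\beta$, where $\beta$ is the holonomy of $b$ suitably oriented. In a basis diagonalizing $\alpha$, the diagonal entries of $\beta$ are non-zero, since $\alpha$ and $\beta\alpha\beta^{-1}$ have no common fixed point. So the translation length of $\alpha^j\beta$ tends to infinity.

\emph{Second and third bubbles.} The developed vertices of $b'\cup b$ are $1$, $\alpha^j(1)$ and $\alpha^j\beta(1)$. They are distinct for large $|j|$, so they lie in this order on an arc of a circle. Bubble along $b'$ and along $b$. A sphere slit along an arc of a circle contains all the arcs of circles with the same endpoints. We can therefore replace $b'$ and $b$ by two arcs whose union develops onto that single arc. After applying Lemma~\ref{l:clear} at $p''$, this union is a circular loop.

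\emph{Fourth bubble.} Apply Lemma~\ref{l:spiral} to this loop, and Lemma~\ref{l:clear} at $p'$. We obtain graftable curves whose periods have bounded imaginary part and real part tending to infinity.
\end{proof}

\section{Renormalized energy}\label{s:energy}

Let $\Sigma\neq S$ be a piece with $\dim\T(\Sigma)>0$. Let $\ell_i$ be the translation length of the holonomy of its $i$-th end, and put $c_i=\ell_i^2/2\pi$ and $c=\sum c_i$. Fix $X\in\T(\Sigma)$ and disjoint coordinate discs $|z_i|\leq1$ at the punctures.

An equivariant locally Lipschitz map $f$ to $\mathbb H^3$ satisfies $\int_0^{2\pi}|\partial f/\partial\varphi|^2d\varphi\geq c_i$ on each circle $z_i=re^{i\varphi}$. We call the difference the \emph{excess} of the circle. Hence the monotone limit
\[
e(f)=\lim_{r\to0}\Big(\int_{X\setminus\bigcup\{|z_i|<r\}}|df|^2+c\log r\Big)
\]
exists, and is bounded below independently of $f$. Such renormalizations are classical for harmonic maps of infinite energy; see for instance \cite{DM}. Call $f$ \emph{standard} if, near each puncture, it depends only on $\varphi$ and runs along the axis at constant speed. Standard maps have $e(f)<\infty$, so $\inf_fe(f)$ is finite.

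Replacing $z_i$ by $\lambda z_i+O(z_i^2)$ adds $c_i\log|\lambda|$ to $e(f)$. So the infimum is a function $e(X,v_1,\dots,v_n)$ of the vectors $v_i=\partial/\partial z_i$, and
\begin{equation}\label{e:u}
u(X)=e(X,v_1,\dots,v_n)+\sum_ic_i\,\phi_i(v_i)
\end{equation}
is a well defined function on $\T(\Sigma)$.

\begin{prop}\label{p:psh}
The function $e$ is plurisubharmonic.
\end{prop}

\begin{proof}
We use Toledo's theorem \cite{To}, in the equivariant form of \cite{Ts}. For an irreducible representation of a closed surface group in $\mathrm{SL}(2,\mathbb C)$, the least energy $E$ of an equivariant map to $\mathbb H^3$ is plurisubharmonic on Teichm\"uller space.

We first explain how to truncate a map along a circle of excess at most $\eta$, with $\eta$ small. The image of the circle has bounded length and loxodromic holonomy. So it is at bounded distance from a constant speed parametrization of the axis. Join the two by the geodesic homotopy, over a cylinder of length $\eta^{-1/2}$. By convexity the intermediate circles have excess at most $\eta$. This makes the map standard, and the part inside the circle contributes $O(\eta^{1/2})$ to $e$. In particular $e$ is the infimum over standard maps.

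Extend $\rho|_{\pi_1\Sigma}$ to the double of $\Sigma$ by the folding map. The extension is irreducible, and it lifts to $\mathrm{SL}(2,\mathbb C)$ because it factors through a free group. Fix a Riemann surface $X'$ with coordinates $z_i'$ on the mirror copy. For small $t>0$, let $X_t$ be the closed surface given by the plumbing $z_iz_i'=t$. We claim that
\begin{equation}\label{e:limit}
E(X_t)+c\log t\longrightarrow e(X,v)+e(X',v')\qquad(t\to0).
\end{equation}
Two standard maps can be joined by sliding along the axes across the necks, at a cost $O(1/|\log t|)$. This gives the upper bound. That bound shows that, for a minimizer on $X_t$, the integral of the excess along each neck is bounded. So each neck has a circle of excess $o(1)$. Cutting there and truncating on both sides gives the lower bound.

Now let $(X,z_i)$ vary in a holomorphic family. Then $X_t$ varies holomorphically, so the left side of \eqref{e:limit} is plurisubharmonic. Transport test maps by a smooth trivialization of the family which preserves the $z_i$. This shows that $e$ is upper semicontinuous, and that the left side is locally bounded above, uniformly in $t$. The sub-mean value inequality passes to the limit by Fatou's lemma.
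\end{proof}

\section{Cutting a piece}\label{s:cut}

In this section, pieces are different from $S$ and have Teichm\"uller spaces of positive dimension.

\subsection{Schwarzian derivatives}

Given a structure on a piece $\Sigma$, let $Y$ be the surface $X$ deprived of the punctures and of the branch points. Let $Q$ be $-2$ times the Schwarzian derivative of $D$ relative to the Fuchsian uniformization of $Y$. It has double poles, with leading term $\theta_i^2\,dz^2/z^2$ at $x_i$ and $(r+1)^2dz^2/z^2$ at a branch point of order $r$. Quadratic differentials with at most double poles form a vector bundle over the compactified moduli space of $Y$. We fix a continuous norm on it.

We recall the standard description of a stably convergent sequence $Y_\nu$. The surface is the union of a convergent compact part, of necks, and of punctured discs. We use finitely many convergent charts on the compact part, and the chart $\log z$ elsewhere. In these charts $Q_\nu$ differs from $-2$ times the Schwarzian of $D$ by a bounded amount, by the Kraus--Nehari inequality. Away from the ends of the necks, the bound is an absolute constant.

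Suppose that multiples $q_\nu$ of $Q_\nu$ converge to $q$. At a node, $q=(\kappa+O(z))dz^2/z^2$, with the same \textbf{residue} $\kappa$ on both branches. On the corresponding neck, $q_\nu=(\kappa+o(1))dz^2/z^2$ as $\nu$ and the distance to the ends tend to infinity.

A node is \textbf{essential} if the core of its neck is neither null-homotopic nor peripheral in $\Sigma$. The surfaces $X_\nu\in\T(\Sigma)$ also converge stably. Their depth $L_\nu$ is, up to a bounded error, the total length of the essential necks of $Y_\nu$.

\begin{prop}\label{p:growth}
There is $\varepsilon_1=\varepsilon_1(h,n)>0$ with the following property. Let $m\geq1$ and $\ell=\max_i\re\tau_i$. Every component of $\M_m(\Sigma,\tau)$ contains a sequence such that $Y_\nu$ converges stably and
\begin{enumerate}
\item either $\|Q_\nu\|\to\infty$,
\item or $Q_\nu$ converges, and the residue at some essential node satisfies $1+|\kappa|\geq\varepsilon_1\ell^2$.
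\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ be an irreducible component of $\mathcal H$ containing the disc of Lemma~\ref{l:schiffer}. Let $A$ be the set of smooth points of $Z$ in $\M_m(\Sigma,\tau)$. It is connected and lies in the given component. By Proposition~\ref{p:psh}, we can apply Proposition~\ref{p:max} to the function \eqref{e:u}. With Lemma~\ref{l:phi}(2), we get a sequence in $A$ such that, for convergent coordinates $z_i$,
\begin{equation}\label{e:big}
e(X_\nu,v_\nu)-\tfrac12\varepsilon cL_\nu\to+\infty .
\end{equation}
After extraction $Y_\nu$ converges stably, and if (1) fails we may assume that $Q_\nu$ converges. Let $\kappa_0$ be the largest modulus of a residue at an essential node, or $0$ if there is none. We shall prove that
\begin{equation}\label{e:small}
e(X_\nu,v_\nu)\leq C_0(1+\kappa_0)L_\nu+O(1)
\end{equation}
for an absolute constant $C_0$. Together with \eqref{e:big}, this shows that there is an essential node, and that $C_0(1+\kappa_0)\geq\varepsilon c/2\geq\varepsilon\ell^2/4\pi$.

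A conformal metric on $Y_\nu$ determines an equivariant map to $\mathbb H^3$, its Epstein map. The derivative of this map is bounded in terms of the curvature of the metric and of the Schwarzian of $D$ relative to it; see \cite{Ep} and \cite[\S3]{Du}. Take metrics which converge on the compact part and equal $\sqrt{1+\kappa_0}\,|dz/z|$ on the essential necks.

The Epstein maps are then uniformly Lipschitz on any fixed compact part. Far enough from the ends of the essential necks, their Lipschitz constant is bounded by an absolute constant. So the energy on these necks is at most $C_0(1+\kappa_0)L_\nu+O(1)$.

The rest of $X_\nu$ is contained in finitely many disjoint sets, bounded by convergent curves in the compact part. These sets are discs without punctures, and punctured discs $|z_i|<r$ with $r$ small and fixed. On a collar of each boundary curve, use the geodesic homotopy to a constant map in the first case, and to a standard map in the second. Extend inside by that map. This contributes a bounded amount to $e$, and proves \eqref{e:small}.
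\end{proof}

\subsection{Closing up horizontal trajectories}

\begin{prop}\label{p:cut}
Let $\sigma_\nu$ be structures on pieces $\Sigma_\nu$ of a fixed topological type, with a fixed order $m\geq1$. Suppose that the periods of each end form a long sequence. After extraction, $\sigma_\nu$ can be deformed within its component so that it contains a non-peripheral graftable curve, and the periods of these curves form a long sequence.
\end{prop}

\begin{proof}
Let $\ell_\nu\to\infty$ be the largest translation length of an end. For each $\nu$, replace $\sigma_\nu$ by a sufficiently far term of the sequence given by Proposition~\ref{p:growth}. Put $\Lambda_\nu=\|Q_\nu\|^{1/2}$. After extraction, $Y_\nu$ converges stably and $q_\nu=Q_\nu/\Lambda_\nu^2$ converges to some $q\neq0$. We may also assume one of the following:
\begin{itemize}
\item[(A)] $\Lambda_\nu/\ell_\nu\to\infty$;
\item[(B)] $\Lambda_\nu/\ell_\nu$ is bounded above and below, and $q$ has a non-zero residue at an essential node.
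\end{itemize}
Indeed, if (A) cannot be arranged, the second alternative of Proposition~\ref{p:growth} gives closed geodesics in $Y_\nu$ whose length tends to $0$, and which are neither trivial nor peripheral in $\Sigma_\nu$. Along them $|Q_\nu|\geq\varepsilon_1\ell_\nu^2/2$, in the flat metric of circumference $2\pi$ on their collars. This gives (B).

Fix a small $\eta>0$. Call smooth simple closed curves $\gamma_\nu\subset Y_\nu$ \emph{almost horizontal} if, in our charts, $|q_\nu|$ is bounded above and below along them, their unit speed parametrizations for $|q_\nu|$ have bounded derivatives up to order three, and $|q_\nu(\dot\gamma_\nu)-1|\leq\eta/2$. Run along such a curve at speed $1/\Lambda_\nu$. By the chain rule, $-2$ times the Schwarzian of the developed curve is $q_\nu(\dot\gamma_\nu)+O(\Lambda_\nu^{-2})$. By Lemma~\ref{l:riccati}, $\gamma_\nu$ is graftable for large $\nu$, and
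\begin{equation}\label{e:period}
|\tau(\gamma_\nu)-T_\nu|\leq\eta T_\nu,\qquad T_\nu=\Lambda_\nu\operatorname{length}_{|q_\nu|}(\gamma_\nu).
\end{equation}
In particular, $\gamma_\nu$ is not peripheral if $T_\nu/\ell_\nu\to\infty$.

The horizontal trajectories of $q$ near a double pole are closed exactly when $\kappa<0$. The coefficient $\kappa$ vanishes at the branch points. At the punctures it is the limit of $-\tau_i^2/4\pi^2\Lambda_\nu^2$, which is real and non-positive \emph{because the periods are long}. We distinguish three cases.

\emph{Case 1: some node has residue outside $(-\infty,0]$.} Near such a node, each branch is a half-infinite flat cylinder, and the horizontal trajectories run along it to the node. Cut it along a closed geodesic, far enough that $q_\nu$ is nearly constant on the remaining part of the neck. Do this for all such nodes. Remove also a disc bounded by a closed trajectory around each of the other double poles.

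What remains has finite area. By Poincar\'e recurrence, all but finitely many trajectories which enter through the cutting circles leave through them, and they form finitely many bands. The two circles of a node have the same transverse measure. So the widths of the bands are a positive solution of a homogeneous linear system with integer coefficients. Choose a positive integer solution, and take that number of parallel trajectories in each band.

In $Y_\nu$, the same number of arcs now arrives at the two ends of each of these necks. Join them across the neck by disjoint arcs, preserving the cyclic order and staying within bounded distance of the horizontal lines of $\kappa\,dz^2/z^2$. The length of the neck tends to infinity, so after smoothing the corners we get almost horizontal simple closed curves. Each of them crosses a neck, hence $T_\nu/\Lambda_\nu\to\infty$. It is not peripheral.

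\emph{Case 2: all the nodes have $\kappa\leq0$, and one has $\kappa<0$.} Under (B) we take this node essential. The core of its neck is almost horizontal, with $T_\nu$ comparable to $\Lambda_\nu$. It is not peripheral, by definition under (B), and by \eqref{e:period} under (A).

\emph{Case 3: all the nodes have residue zero.} Then (A) holds, so $q$ has at most simple poles. A component on which $q\neq0$ is a flat surface of finite area. By Masur's theorem \cite{Ma}, applied on a branched cover if there are poles, it has regular closed geodesics in a dense set of directions. One of them gives almost horizontal curves, with $T_\nu$ comparable to $\Lambda_\nu$. They are not peripheral.

In all cases $T_\nu\to\infty$. Letting $\eta\to0$ along a diagonal subsequence, \eqref{e:period} shows that the periods are long.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $\sigma\in\M_{k,\rho}$. We show that the $\approx$-class of $B^4\sigma$ is defined by a decomposition into pairs of pants.

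Consider sequences of decomposed structures defining this class, with at least one curve and no annular piece, in which the periods of every curve form a long sequence. Such a sequence exists: cut along the curves of Proposition~\ref{p:long}. After extraction, we can always assume that the dual graph, the types of the pieces and their orders do not depend on $\nu$.

Suppose that some piece is not a pair of pants. We may assume that one such piece contains a branch point. Indeed, otherwise all the branching, whose total is $k+8>0$, lies in pairs of pants. By Lemma~\ref{l:push} we push one unit along a shortest path in the dual graph to a piece of another type. This changes the periods by a bounded amount, so they remain long.

Apply Proposition~\ref{p:cut} to that piece, and cut along the new curve. By Lemma~\ref{l:class} we obtain a sequence of the same kind with one more curve. After finitely many steps, all the pieces are pairs of pants.

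The same holds for any other $\sigma'\in\M_{k,\rho}$. Since $k+8\geq3$, Proposition~\ref{p:pants} gives $B^4\sigma\approx B^4\sigma'$, that is,
\[
B^5\sigma\sim B^5\sigma' .
\]
This proves Theorem~\ref{t:main}. Corollary~\ref{c:main} follows by taking for $\sigma'$ an iterated bubbling of $\sigma_0$, which is possible since $\rho$ determines the parity of $k$.\qed

\begin{thebibliography}{GKM}

\bibitem[Ba1]{Ba1} S. Baba, \emph{$2\pi$-grafting and complex projective structures with generic holonomy}, Geom. Funct. Anal. 27 (2017).

\bibitem[Ba2]{Ba2} S. Baba, \emph{On Thurston's parameterization of $\mathbb{CP}^1$-structures}, arXiv:1904.00588.

\bibitem[Bi]{Bi} C. Birkar, \emph{The augmented base locus of real divisors over arbitrary fields}, Math. Ann. 368 (2017).

\bibitem[CDF]{CDF} G. Calsamiglia, B. Deroin, S. Francaviglia, \emph{Branched projective structures with quasi-Fuchsian holonomy}, arXiv:1203.6038.

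\bibitem[DM]{DM} G. Daskalopoulos, C. Mese, \emph{Infinite energy maps and rigidity}, arXiv:2112.13961.

\bibitem[DK]{DK} J. DeBlois, R. P. Kent IV, \emph{Surface groups are frequently faithful}, Duke Math. J. 131 (2006).

\bibitem[DT]{DT} B. Deroin, N. Tholozan, \emph{Holonomies of hyperbolic surfaces with one branch point}, arXiv:2610.42079.

\bibitem[Du]{Du} D. Dumas, \emph{Holonomy limits of complex projective structures}, Adv. Math. 315 (2017).

\bibitem[Ep]{Ep} C. Epstein, \emph{Envelopes of horospheres and Weingarten surfaces in hyperbolic $3$-space}, preprint, Princeton, 1984.

\bibitem[GKM]{GKM} D. Gallo, M. Kapovich, A. Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. 151 (2000).

\bibitem[Go]{Go} W. Goldman, \emph{Projective structures with Fuchsian holonomy}, J. Differential Geom. 25 (1987).

\bibitem[HT]{HT} A. Hatcher, W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology 19 (1980).

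\bibitem[Ke]{Ke} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999).

\bibitem[KP]{KP} R. Kulkarni, U. Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. 216 (1994).

\bibitem[LF]{LF} T. Le Fils, \emph{Holonomy of complex projective structures on surfaces with prescribed branch data}, arXiv:2103.11451.

\bibitem[Lin]{Lin} Y. Lin, \emph{Goldman's ergodicity conjecture and branched developing maps}, arXiv:2611.20374.

\bibitem[Ma]{Ma} H. Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. 53 (1986).

\bibitem[Na]{Na} M. Nakamaye, \emph{Stable base loci of linear series}, Math. Ann. 318 (2000).

\bibitem[Ru]{Ru} L. Ruffoni, \emph{Bubbling complex projective structures with quasi-Fuchsian holonomy}, arXiv:1701.03524.

\bibitem[To]{To} D. Toledo, \emph{Hermitian curvature and plurisubharmonicity of energy on Teichm\"uller space}, Geom. Funct. Anal. 22 (2012).

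\bibitem[Ts]{Ts} O. To\v si\'c, \emph{Non-strict plurisubharmonicity of energy on Teichm\"uller space}, Int. Math. Res. Not. (2024), no. 9.

\end{thebibliography}

\end{document}
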